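\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\lc}{lc}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\begin{document}

\title[Prescribed sums of digits]{Prescribed sums of digits of polynomial values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $s_q$ be the sum-of-digits function in base $q$, and let $p\in\Z[x]$ have degree $h\geq2$ and positive leading coefficient. Settling a conjecture of Stolarsky, Hare, Laishram and Stoll proved that $\liminf s_q(p(n))/s_q(n)=0$. We describe the pairs $(a,b)$ of large integers that occur as $(s_q(n),s_q(p(n)))$. Apart from the congruence $b\equiv p(a)\pmod{q-1}$, there is no restriction if $p$ has a negative coefficient. Otherwise the only restriction is $b\leq(\gamma+o(1))a^h$, with an explicit $\gamma$. For $b\leq ca^h$ we find the asymptotic length of the least such $n$. We also show that, for $n$ with at most $L$ digits, the digit sums of any polynomials of distinct degrees can be prescribed simultaneously, outside a margin $O(\sqrt{L\log L})$ at the ends of the trivial range. This margin is optimal up to the logarithm.
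\end{abstract}

\maketitle

\section{Introduction}

Fix a base $q\geq2$ and write $s_q(n)$ for the sum of the $q$-ary digits of $n$. Throughout, $p\in\Z[x]$ has degree $h\geq2$ and leading coefficient $\lc(p)>0$. For most $n$ the ratio $s_q(p(n))/s_q(n)$ is close to $h$, as follows from the central limit theorem of N.~L.~Bassily and I.~K\'atai~\cite{BK}. This paper is about the values that the two digit sums can take for exceptional $n$.

K.~Stolarsky~\cite{St} showed in 1978 that $s_2(n^2)/s_2(n)$ has limit infimum $0$, and he conjectured the same for higher powers. K.~Hare, S.~Laishram and T.~Stoll~\cite{HLS} proved the conjecture in the general form
\begin{equation}\label{hls}
 \liminf_{n\to\infty}\frac{s_q(p(n))}{s_q(n)}=0 .
\end{equation}
Along their sequence, $s_q(p(n))$ is bounded and $s_q(n)\sim\frac14(q-1)\log_q n$. At the other extreme, B.~Lindstr\"om~\cite{Li} proved that $\limsup s_2(p(n))/\log_2 n=h$.

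More precise results are known for squares. G.~Melfi~\cite{Me} studied the equation $s_2(n^2)=s_2(n)$. Hare, Laishram and Stoll~\cite{HLS2} solved $s_q(n^2)=s_q(n)=a$ for all large $a$ with $a^2\equiv a\pmod{q-1}$. For general $p$ they found $\gg N^\alpha$ integers $n<N$ with $|s_q(p(n))-s_q(n)|\leq(q-1)/2$, for some $\alpha>0$. J.~C.~Saunders~\cite{Sa} proved that $s_q(n^2)/s_q(n)$ takes every positive rational value. He asked whether this holds for $n^3,n^4,\dots$, and how often a given ratio occurs.

We show that digit sums of polynomial values can be prescribed exactly, and almost at will. One obstruction comes from $s_q(n)\equiv n\pmod{q-1}$. Given polynomials $p_1,\dots,p_r$, we call a tuple of positive integers $(b_1,\dots,b_r)$ \emph{admissible} if there is an integer $\nu$ with $b_j\equiv p_j(\nu)\pmod{q-1}$ for all $j$. A second obstruction is that $s_q(p_j(n))\leq(q-1)L\deg p_j+O(1)$ for $n<q^L$.

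\begin{theo}\label{box}
Let $p_1,\dots,p_r\in\Z[x]$ have positive leading coefficients and degrees $1\leq h_1<\dots<h_r$. There are $C,c>0$, depending only on these polynomials and $q$, with the following property. Let $L\geq2$ be an integer, let $\Delta\geq C\sqrt{L\log L}$, and let $(b_1,\dots,b_r)$ be admissible with
\[ \Delta\leq b_j\leq(q-1)h_jL-\Delta\qquad(1\leq j\leq r). \]
Then at least $e^{c\Delta}$ integers $n$ with $q^{L-\Delta}\leq n<q^L$ satisfy
\[ s_q(p_j(n))=b_j\qquad(1\leq j\leq r). \]
\end{theo}

We prove this in Section~\ref{sec:box}. Since $s_q(n^2)\leq s_q(n)^2$, the conclusion fails for the pair $(x,x^2)$ when $\Delta=\frac12\sqrt L$. So the margin is best possible up to the factor $\sqrt{\log L}$. The hypothesis on the degrees cannot be omitted, because $s_q(n^2+n)\leq s_q(n^2)+(q-1)L$.

The first part of the following corollary contains both~\eqref{hls} and Lindstr\"om's theorem. The second answers Saunders' question on higher powers and gives a lower bound for his counting problem.

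\begin{cor}\label{cor}
\begin{enumerate}
\item For $p_1,\dots,p_r$ as in Theorem~\ref{box}, the set of limit points of
\[ \frac{\bigl(s_q(p_1(n)),\dots,s_q(p_r(n))\bigr)}{(q-1)\log_q n} \]
is the whole box $[0,h_1]\times\dots\times[0,h_r]$.
\item Let $u,v$ be coprime positive integers. The equation $s_q(p(n))/s_q(n)=u/v$ is solvable if and only if $um\equiv p(vm)\pmod{q-1}$ for some integer $m$. It then has $\gg N^\alpha$ solutions $n<N$ as $N\to\infty$, for some $\alpha>0$. In particular, $s_q(n^h)/s_q(n)$ takes every positive rational value.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), take $\Delta=L^{2/3}$. In (2) the congruence is clearly necessary. If it is solvable, put $\varepsilon=1/(2u+2v)$ and choose a solution $m=\varepsilon L+O(1)$. Then apply Theorem~\ref{box} to $(x,p)$ and $(vm,um)$, with $\Delta=\varepsilon L/2$.
\end{proof}

For the two digit sums in~\eqref{hls} we can also treat the values inside the margin. Here a pair $(a,b)$ is admissible when $b\equiv p(a)\pmod{q-1}$, and we want to solve
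\begin{equation}\label{system}
 s_q(n)=a,\qquad s_q(p(n))=b .
\end{equation}
Counting digits shows that every solution satisfies
\begin{equation}\label{trivial}
 (q-1)\log_q n\geq\max(a,b/h)-O(1).
\end{equation}

\begin{theo}\label{least}
There are $C,c>0$, depending only on $p$ and $q$, such that~\eqref{system} is solvable for every admissible pair with $C\leq b\leq ca^h$. The least solution satisfies
\[ (q-1)\log_q n=\bigl(1+O(b^{-1/(5h)})\bigr)\max(a,b/h). \]
\end{theo}

The proof occupies Section~\ref{sec:least}. Fixing $b$ and letting $a\to\infty$ gives~\eqref{hls} with both digit sums prescribed. If $b$ is large, nearly all digits of the least solution are then equal to $q-1$.

In Section~\ref{sec:range} we complete the description of the pairs that occur.

\begin{theo}\label{range}
There is $C>0$, depending only on $p$ and $q$, such that the following holds for all admissible pairs with $a,b\geq C$.
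\begin{enumerate}
\item If $p$ has a negative coefficient, then~\eqref{system} is solvable.
\item If $p$ has no negative coefficient, put $\gamma=s_q(h!\lc(p))/h!$. Then~\eqref{system} is solvable if
\[ b\leq\gamma a^h-a^{h-1/(3h)}, \]
and it is not solvable if $b>\gamma a^h+Ca^{h-1}$.
\end{enumerate}
\end{theo}

Hare, Laishram and Stoll also proposed studying $s_q(P(n))/s_q(Q(n))$ for two polynomials. S.-Y.~Mei~\cite{Mei} showed that this ratio is arbitrarily small when the degrees are distinct. Our last result, proved in Section~\ref{sec:two}, allows equal degrees.

\begin{theo}\label{two}
Let $P,Q\in\Z[x]$ be nonconstant, with positive leading coefficients.
\begin{enumerate}
\item If $Q\notin\Q[P]$, then there are infinitely many $n$ with $s_q(P(n))\ll1$ and $s_q(Q(n))\gg\log n$.
\item Unless $Q=\alpha P+\beta$ with $\alpha,\beta\in\Z[1/q]$, we have
\[ \liminf_{n\to\infty}\frac{s_q(P(n))}{s_q(Q(n))}=0. \]
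If $Q$ has this form with $\beta\geq0$, the limit infimum is positive.
\end{enumerate}
\end{theo}

The example $Q=P^2$ shows that some hypothesis is needed in (1). Section~\ref{sec:conc} lists the questions that remain open.

\section{Preliminaries}\label{sec:prelim}

From now on we write $s=s_q$. Implied constants may depend on $q$ and on the polynomials in the theorem being proved. Intervals are intervals of integers, $jA$ is the set of sums of $j$ elements of $A$, and $[x^i]F$ is the coefficient of $x^i$ in $F$. We use freely that $s$ is subadditive and submultiplicative~\cite[Proposition~2.2]{HLS}.

The first result is an iterated form of the splitting formulae for noninterfering terms in~\cite{Li,HLS}. It says that a negative term fills the gap above it with digits $q-1$.

\begin{prop}\label{split}
Let $N=\sum_{i=0}^m c_iq^{e_i}$, where $0\leq e_0<\dots<e_m$, the $c_i$ are nonzero integers, and $|c_i|<q^{e_{i+1}-e_i}$ for $i<m$. Then $|N-c_mq^{e_m}|<q^{e_m}$, so $N$ has the sign of $c_m$. If $c_m>0$, then
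\[ s(N)=(q-1)\sum_{c_i<0}(e_{i+1}-e_i)+\kappa, \]
where $\kappa$ depends only on $q,c_0,\dots,c_m$ and $|\kappa|\ll\sum_i\log(2|c_i|)$.
\end{prop}

\begin{proof}
The first claim follows by telescoping. Put $\epsilon_i=1$ if $c_i<0$ and $\epsilon_i=0$ otherwise, with $\epsilon_{-1}=0$. The block of digits of $N$ starting at position $e_i$ represents $c_i-\epsilon_{i-1}$ if $c_i>0$. It represents $q^{e_{i+1}-e_i}+c_i-\epsilon_{i-1}$ if $c_i<0$, and its digit sum is then $(q-1)(e_{i+1}-e_i)-s(|c_i|+\epsilon_{i-1}-1)$.
\end{proof}

We also need a symmetric version of a classical thin additive basis (cf.~\cite{Ro}).

\begin{lem}\label{basis}
For $j,D\geq1$ there is a set $A\subset[0,D]$ with $jA=[0,jD]$ and $|A|\ll_j D^{1/j}$.
\end{lem}

\begin{proof}
Let $g=\lceil D^{1/j}\rceil$, $D'=\lceil D/2\rceil$ and $A_0=\{ug^i:0\leq u<g,\ 0\leq i<j\}$. Put $A_1=(A_0\cup(D'+A_0))\cap[0,D]$. An integer in $[0,jD/2]$ equals $iD'+v$ with $0\leq i\leq j$ and $0\leq v<D'$. The base $g$ expansion writes $v$ as a sum of $j$ elements of $A_0$, each less than $D'$. Adding $D'$ to $i$ of them shows that $iD'+v\in jA_1$. Now take $A=A_1\cup(D-A_1)$.
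\end{proof}

The proof of~\eqref{hls} in~\cite{HLS} rests on a polynomial with one negative coefficient whose higher powers have none. Stoll~\cite{Sto} used a polynomial whose $h$-th power has exactly one negative coefficient to move $s(p(n))$ in steps of $q-1$. The next lemma combines the two ideas in several variables. In the rest of this section $h\geq1$ is arbitrary.

\begin{lem}\label{Z}
There is $Z\in\Z[y_1,\dots,y_{h+1}]$ with the following properties for $1\leq j\leq h$. The monomials with a negative coefficient in $Z^j$ are exactly $y_d^{d+1}$ for $j\leq d\leq h$. The monomials $1$ and $y_d^dy_{d+1}$, for $1\leq d\leq h$, have positive coefficients in $Z^j$.
\end{lem}

\begin{proof}
Let $M=2h+4$. Let $\mathcal M$ consist of all monomials of degree at most $M$, except the $y_d^i$ with $1\leq d\leq h$ and $2\leq i\leq d+1$. Put
\[ Z=K\sum_{\mathfrak m\in\mathcal M}\mathfrak m-\sum_{d=1}^h y_d^{d+1}. \]
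Since $1\in\mathcal M$, every product of at most $j$ elements of $\mathcal M$ has a positive coefficient in $Z^j$ when $K$ is large.

A monomial whose degree lies in $(M,jM]$ splits into at most $j$ factors with degrees in $[h+2,M]$, so it is such a product. So is $y_d^i$ for $i\leq j$. This leaves only the monomials $y_d^i$ with $d\leq h$ and $j<i\leq d+1$. When the other variables are set to zero, $Z\equiv K+Ky_d-y_d^{d+1}$ modulo $y_d^{d+2}$. Hence the coefficient of $y_d^i$ in $Z^j$ is $0$ for $j<i\leq d$, and it is $-jK^{j-1}$ for $i=d+1>j$.
\end{proof}

A \emph{parameter of size $w$} is a vector $f=(f_1,\dots,f_h)\in\Z^h$ with $|f_d|\leq w$ for all $d$. We now construct integers $z(f)$ such that $f_d$ acts on the digit sum of $z^d$ and on that of no other power up to the $h$-th.

\begin{lem}\label{one}
There is an integer $\lambda=\lambda(h)$ such that, for every integer $w\geq1$, we can attach to each parameter $f$ of size $w$ a positive multiple $z=z(f)$ of $q^w$ with the following properties.
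\begin{enumerate}
\item[(i)] We have $z^h<q^{\lambda w}$. Each of $1,z,\dots,z^h$ is a sum of $O_h(1)$ terms $cq^e$ with $c=O_h(1)$ and $0\leq e\leq\lambda w$. All the exponents $e$ in these $h+1$ sums differ pairwise by at least $w$.
\item[(ii)] Let $N(f)=\sum_iR_i(z(f))q^{k_i}$ be a finite sum. Suppose that the $R_i\in\Z[y]$ have degree at most $h$ and coefficients of modulus less than $q^w$, and that the integers $k_i\geq0$ differ pairwise by at least $\lambda w$. If $N(f)$ is positive for one $f$, then it is positive for all $f$, and
\[ s(N(f))=s(N(0))+(q-1)\sum_{d=1}^h f_d\sum_i\sgn\,[y^d]R_i . \]
\end{enumerate}
\end{lem}

\begin{proof}
Let $J$ be a large integer depending on $h$, and let $f_{h+1}=0$. Put
\[ \delta_0=J^{h+1}w,\qquad\delta_d=J^{h+1-d}w+f_d-f_{d+1}\quad(1\leq d\leq h). \]
Substitute $y_d=q^{\delta_0+\dots+\delta_{d-1}}$ in $Z$, and set $z=q^EZ$ with $E=J^{h+2}w$.

The monomial $\prod y_d^{\nu_d}$ becomes $q^e$, where $e=\sum_{i=0}^h\tau_i\delta_i$ and $\tau_i=\nu_{i+1}+\dots+\nu_{h+1}$. Consider the monomials of degree at most $h\deg Z$. For large $J$ their exponents $e$ lie in $[0,E/2]$, differ pairwise by at least $Jw/2$, and are ordered as the nonincreasing sequences $(\tau_0,\dots,\tau_h)$ are ordered lexicographically. In particular, the order does not depend on $f$.

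The sequence of $y_d^{d+1}$ consists of $d$ entries $d+1$ followed by zeros. The next nonincreasing sequence has the first of these zeros replaced by $1$, and it belongs to $y_d^dy_{d+1}$. The gap between the two exponents is $\delta_d$. By Lemma~\ref{Z}, for $1\leq j\leq h$ the terms of $z^j$ therefore form a block that starts at position $jE$, stays below $jE+E/2+1$, and ends with a positive term. The gaps above its negative terms have total length
\begin{equation}\label{gaps}
 \delta_j+\dots+\delta_h=f_j+(\text{a quantity independent of }f).
\end{equation}
Take $J$ so large that all coefficients of $Z,\dots,Z^h$ have modulus less than $2^{J/2-1}$, and let $\lambda=(h+1)J^{h+2}$. Then $z>0$ and (i) holds.

For (ii), expand each nonzero term $rz^dq^{k_i}$ of $N(f)$ into its block. Proposition~\ref{split} applies to the resulting sum, and the sequence of coefficients does not depend on $f$. Hence neither $\kappa$ nor the sign of $N(f)$ depends on $f$. The starting position of each block is also independent of $f$, so blocks with $d=0$ contribute a constant. Let $d\geq1$. If $r>0$, the gaps above the negative terms of the block have total length~\eqref{gaps} with $j=d$. If $r<0$, the block is not the last one, and the total length is the distance from its start to the start of the next block, minus~\eqref{gaps}. This proves (ii).
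\end{proof}

We shall use several such integers at once. Given $w$, call a polynomial in $\Z[y_1,\dots,y_m]$ \emph{small} if its total degree is at most $h$ and its coefficients have modulus less than $q^w$.

\begin{prop}\label{tune}
For $h,m\geq1$ there is an integer $\Lambda=\Lambda(h,m)$ with the following property. For every integer $w\geq1$ there are positive multiples $z_1,\dots,z_m$ of $q^w$, each $z_l$ depending on its own parameter $f^{(l)}$ of size $w$, such that $|R(z_1,\dots,z_m)|<q^{\Lambda w}$ for every small $R$. Moreover, let
\begin{equation}\label{form}
 N=\sum_iR_i(z_1,\dots,z_m)q^{k_i},
\end{equation}
where the $R_i$ are small and the $k_i\geq0$ differ pairwise by at least $\Lambda w$. If $N$ is positive for one choice of the parameters, then it is positive for all. If $f=f^{(l)}$ varies while the other parameters are fixed, then
\[ s(N)=\mathrm{const}+(q-1)\sum_{d=1}^h\mu_df_d , \]
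with integers $\mu_d$ that satisfy the following.
\begin{enumerate}
\item[(i)] $|\mu_d|$ is at most $\Lambda$ times the number of $i$ such that $R_i$ has a monomial in which the exponent of $y_l$ is $d$.
\item[(ii)] If every $R_i$ has total degree at most $d$, then $\mu_d=\sum_i\sgn\,[y_l^d]R_i$, and $\mu_{d'}=0$ for $d'>d$.
\end{enumerate}
\end{prop}

We call $\mu_d$ the \emph{slope} of $f_d^{(l)}$ on $N$.

\begin{proof}
Let $\theta\geq m\lambda$ be a large integer, put $w_l=\theta^lw$, and take $z_l$ from Lemma~\ref{one} with $w_l$ in place of $w$. Let $\Lambda\geq\theta^{m+1}$ be large. The bound for $|R|$ follows from Lemma~\ref{one}(i).

Fix $l$. In~\eqref{form}, regard $z_1,\dots,z_{l-1}$ as integer constants, and replace the powers of $z_{l+1},\dots,z_m$ by their expansions from Lemma~\ref{one}(i). Each summand of~\eqref{form} becomes a sum of $O_{h,m}(1)$ terms
\[ R'(z_l)\,q^{k_i+e_{l+1}+\dots+e_m},\qquad R'\in\Z[y]. \]
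The coefficients of $R'$ are $O_{h,m}(q^{w+\lambda w_{l-1}})$, so their moduli are less than $q^{w_l}$ for large $\theta$.

Compare the exponents of two such terms. If they come from different $i$, they differ by at least $\Lambda w-(m-1)\lambda w_m\geq\lambda w_l$. Otherwise let $l'$ be the last index at which $e_{l'}$ differs. The difference is then at least $w_{l'}-(m-1)\lambda w_{l'-1}\geq\lambda w_l$. So Lemma~\ref{one}(ii) applies and gives $\mu_d=\sum\sgn\,[y^d]R'$. This proves (i). In the situation of (ii), $y_l^d$ never occurs multiplied by another variable, and the stated formula follows.
\end{proof}

\section{Proof of Theorem~\ref{box}}\label{sec:box}

In this section $h=h_r$. Fix $\nu\in[0,q-2]$ with $b_j\equiv p_j(\nu)\pmod{q-1}$ for all $j$. We first build a polynomial $t$ such that each $p_j(t)$ has a prescribed number of negative coefficients, up to a bounded error. The reason this is possible is that a sequence and its successive differences can have any pattern of signs on a long interval.

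\begin{lem}\label{skeleton}
Let $2\leq T\leq D$ and $0\leq N_1,\dots,N_r\leq D-T$ be integers. There is $t\in\Z[x]$ of degree $D+1$, with leading coefficient at least $2$ and all coefficients of modulus at most $D^{O(1)}$, such that:
\begin{enumerate}
\item[(i)] $t(1)\equiv\nu\pmod{q-1}$, and $t\bmod x^T$ does not depend on $N_1,\dots,N_r$;
\item[(ii)] $(1-x)^ht$ has $O(1)$ terms;
\item[(iii)] for each $j$ and all but $O(1)$ indices $i\in[0,h_j(D+1)]$, the coefficient $[x^i]p_j(t)$ is nonzero, and it is negative exactly when $i\bmod D$ lies in $[T,T+N_j)$.
\end{enumerate}
The implied constants do not depend on $T$.
\end{lem}

\begin{proof}
For $1\leq d\leq h$ and $0\leq i<D$, put $\epsilon_d(i)=-1$ if $d=h_j$ and $T\leq i<T+N_j$ for some $j$. Put $\epsilon_d(i)=1$ otherwise. Define
\[ B=\sum_{i=0}^{D-1}B_ix^i,\qquad B_i=\sum_{d=1}^h\epsilon_d(i)(2D)^{h-d}\binom{D-i}{d-1}. \]
There are at most $r+2$ intervals, covering $[0,D)$, on which all the $\epsilon_d$ are constant. On each of them $B_i$ is a polynomial in $i$ of degree less than $h$. Hence $(1-x)^hB$ has $O(1)$ terms.

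Multiplication by $x-1$ replaces $B_i$ by $B_{i-1}-B_i$. So, for $1\leq d\leq h$ and all but $O(1)$ indices $i\in[0,D)$,
\[ [x^i](x-1)^{d-1}B=\sum_{e=d}^h\epsilon_e(i)(2D)^{h-e}\binom{D-i}{e-d}. \]
The term with index $e$ has modulus at most $2^{d-e}(2D)^{h-d}$, with equality for $e=d$. The sum is therefore a nonzero integer of sign $\epsilon_d(i)$. Let $F=(x-1)(1+x^D)$. It follows that $[x^i]F^{d-1}B$ is a nonzero integer of sign $\epsilon_d(i\bmod D)$ for all but $O(1)$ indices $i\in[0,d(D+1)]$.

Now put $t=KF+(q-1)B+\nu$. For $d=h_j$ we have
\[ p_j(t)=K^d\lc(p_j)F^d+K^{d-1}F^{d-1}\bigl(d(q-1)\lc(p_j)B+\mathrm{const}\bigr)+\cdots, \]
where the omitted polynomial has coefficients of modulus at most $K^{d-2}D^{O(1)}$. Both $F^d$ and $F^{d-1}$ have $O(1)$ terms. So (iii) holds when $K$ is a sufficiently large fixed power of $D$. The other assertions are immediate from the construction.
\end{proof}

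\begin{proof}[Proof of Theorem~\ref{box}]
We correct the integer $t(q^k)$ in two stages, using Proposition~\ref{tune} with $m=2$. Let $W$ be a large constant, to be fixed below. Implied constants depend on $W$ only where this is indicated. Put
\[ G=(1-x)^{2h^2},\qquad V=\sum_{i=1}^Wx^{(2h^3+1)(h+1)^i},\qquad T=h\deg(GV)+1. \]
Let $1\leq d\leq h$. The coefficients of $G^d$ alternate in sign, and the first and last are positive. The polynomial $(GV)^d$ consists of $\binom{W+d-1}{d}$ disjoint shifts of positive multiples of $G^d$. Thus
\begin{equation}\label{signs}
 \sum_i\sgn\,[x^i]G^d=1,\qquad\sum_i\sgn\,[x^i](GV)^d=\binom{W+d-1}{d}.
\end{equation}

Set
\[ k=\left\lfloor\frac{\Delta}{(q-1)h(T+3)}\right\rfloor,\qquad D=\lfloor L/k\rfloor-2,\qquad w=\lfloor k/\Lambda\rfloor . \]
The constant $C$ is chosen after $W$. Since $2\Delta\leq(q-1)hL$, a large $C$ forces $L$ to be large. It also gives $k^2\geq L\log L$, whence $D\log D\leq k$. The hypothesis on $b_j$ gives
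\begin{equation}\label{room}
 b_j\geq(q-1)Tk,\qquad\frac{b_j}{(q-1)h_jk}\leq\frac Lk-T-3\leq D-T .
\end{equation}
In particular $T\leq D$.

Fix any integer $u$ with $0\leq u<q^{w/(2h)}$. With $t$ from Lemma~\ref{skeleton}, consider
\[ n=t(x)+G(x)\bigl(u+z_1+V(x)z_2\bigr),\qquad x=q^k . \]
Then $p_j(n)=\sum_iR_{j,i}(z_1,z_2)q^{ik}$, where
\[ R_{j,i}=[x^i]\,p_j\bigl(t+G(u+y_1+Vy_2)\bigr). \]
The coefficients of $R_{j,i}$ are $O_W(L^{O(1)}q^{w/2})$. So $R_{j,i}$ is small and $p_j(n)$ has the form~\eqref{form}. The same is true of $n$, and Proposition~\ref{split} gives
\[ q^{L-\Delta}\leq q^{(D+1)k}\leq n<q^{(D+2)k}\leq q^L. \]
In particular $n$ is large, so $p_j(n)>0$.

By Lemma~\ref{skeleton}(ii), the polynomial $Gt^e$ has $O(1)$ terms for $0\leq e\leq h$. The difference $p_j(t+G(u+y_1+Vy_2))-p_j(t)$ is a linear combination of the products
\begin{equation}\label{products}
 t^eG^{e'+d}(u+y_1)^{e'}V^dy_2^d,\qquad e'+d\geq1,\quad e+e'+d\leq h_j .
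\end{equation}
Each of these therefore involves only $O(W^d)$ powers of $x$. The one with $d=h_j$ has degree less than $T$ in $x$. Hence $R_{j,i}=[x^i]p_j(t)$ for all but $O(W^{h_j-1})$ indices $i\geq T$.

Start with both parameters equal to zero, and cut the digits of $p_j(n)$ into blocks of length $k$. Since $|R_{j,i}(z_1,z_2)|<q^k$, block $i$ represents either $R_{j,i}(z_1,z_2)$ or $R_{j,i}(z_1,z_2)-1$, reduced modulo $q^k$. Let $\beta_j\leq(q-1)Tk$ be the digit sum of the first $T$ blocks. By Lemma~\ref{skeleton}(i), $\beta_j$ does not depend on $N_1,\dots,N_r$. With $O(W^{h_j-1})$ exceptions, a later block has digit sum $O(\log D)$ or $(q-1)k+O(\log D)$, according as $[x^i]p_j(t)$ is positive or negative. So Lemma~\ref{skeleton}(iii) gives
\[ s(p_j(n))=\beta_j+(q-1)h_jN_jk+O(W^{h_j-1}k). \]
By~\eqref{room} we may choose $N_j=\lfloor(b_j-\beta_j)/((q-1)h_jk)\rfloor$. Then
\[ s(p_j(n))-b_j=O(W^{h_j-1}k). \]
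These errors are multiples of $q-1$, because $n\equiv t(1)\equiv\nu\pmod{q-1}$.

In the first stage we vary $f=f^{(2)}$. By Proposition~\ref{tune}, \eqref{signs} and~\eqref{products}, the slope of $f_d$ on $p_j(n)$ is
\[ O(W^d)\quad(d<h_j),\qquad\binom{W+h_j-1}{h_j}\quad(d=h_j),\qquad0\quad(d>h_j). \]
Choose $f_{h_1},\dots,f_{h_r}$ in turn, leaving the other coordinates zero. If the earlier choices have modulus at most $w$, the $j$-th error is still $O(W^{h_j-1}k)$ when we reach it. A choice $f_{h_j}=O(k/W)$ reduces it to $O_W(1)$ and leaves the earlier errors unchanged. We now fix $W$ so large that this choice always has $|f_{h_j}|\leq w$.

In the second stage we vary $f^{(1)}$. Its slopes on $p_j(n)$ are $O_W(1)$ for $d<h_j$, equal to $1$ for $d=h_j$, and zero for $d>h_j$. The same procedure, with coordinates of size $O_W(1)$, makes all the errors vanish.

We have found a solution for every $u$. There are $L^{O(1)}$ possibilities for $N_1,\dots,N_r,f^{(1)},f^{(2)}$, and once these are given, $n$ determines $u$. The number of solutions is therefore at least $q^{w/(2h)}L^{-O(1)}\geq e^{c\Delta}$.
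\end{proof}

\section{Proof of Theorem~\ref{least}}\label{sec:least}

When $b$ is much larger than $a$, we must make large corrections to $s(p(n))$ while using few digits of $n$. The following lemma supplies the required slopes.

\begin{lem}\label{ladder}
Let $m=5h^2+1$, let $\rho>h$ and $D$ be integers with $\rho\leq D\leq\rho^{m-1}$, and put $w=\rho^2$. There are sets $A_1,\dots,A_m\subset[0,D]$ with
\[ A_1=\{0\},\qquad\rho^{1/h}\leq|A_2|\leq\rho+1,\qquad|A_l|\ll D^{1/h}, \]
such that every integer of modulus at most $wD$ is a linear combination of $|hA_1|,\dots,|hA_m|$ with integer coefficients of modulus at most $w$.
\end{lem}

\begin{proof}
For $l\geq2$ let $D_l=\min(\rho^{l-1},D)$. By Lemma~\ref{basis}, choose $A_l\subset[0,D_l]$ with $hA_l=[0,hD_l]$. Then $|hA_1|=1$, $|hA_m|\geq D$ and $|hA_{l+1}|\leq(h\rho+1)|hA_l|\leq w|hA_l|$. Successive division with remainder, starting at $l=m$, gives the representation.
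\end{proof}

We write $U_l=\sum_{i\in A_l}x^i$.

\begin{proof}[Proof of Theorem~\ref{least}]
In view of~\eqref{trivial}, it suffices to construct a solution that satisfies the upper bound. We may assume that $b$ is large. Put $M=\max(a,b/h)$ and $\Delta=C_1\sqrt{M\log M}$, with a large constant $C_1$. If $\min(a,b)\geq\Delta$, apply Theorem~\ref{box} to $(x,p)$ with $L=\lceil(M+\Delta)/(q-1)\rceil$. This gives a solution of the required size. Otherwise $b\leq a^{2/3}$ or $a\ll\sqrt{b\log b}$.

\medskip
\emph{Case 1: $b\leq a^{2/3}$.} Put $D=\lfloor b^{1/5}\rfloor$ and $w=D^3$. Take $A$ from Lemma~\ref{basis} with $j=h$, and let
\[ t=K\sum_{i\in A}x^i-\sum_{i\in[0,D]\setminus A}x^i,\qquad K=(D+1)^h+1 . \]
Since $hA=[0,hD]$, we have $[x^i]t^h\geq K^h-K^{h-1}(D+1)^h>0$ for $0\leq i\leq hD$. On the other hand, $t$ has $N=D+O(D^{1/2})$ negative coefficients.

Take $z=z_1$ from Proposition~\ref{tune} with $m=1$, at first with parameter zero. For $E\geq\Lambda w$ and $k\geq(h+1)E$ put
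\[ n=z+\nu+q^Et(q^k), \]
where $\nu\in[0,q-2]$ is chosen so that $n\equiv a\pmod{q-1}$. By Taylor's formula,
\[ p(n)=\sum_{i=0}^{hD}\sum_{j=0}^hR_{i,j}(z)q^{ik+jE},\qquad R_{i,j}(y)=\frac{p^{(j)}(y+\nu)}{j!}\,[x^i]t^j . \]
The coefficients of $R_{i,j}$ have modulus at most $D^{O(1)}$, so both $n$ and $p(n)$ have the form~\eqref{form}.

We have $R_{i,h}>0$ for every $i$. Hence each negative term of $p(n)$ is followed by a term with the same $i$, and the gap is a multiple of $E$. Negative terms do occur for $j=1$, since $p'(z+\nu)>0$. Proposition~\ref{split} gives
\[ s(n)=(q-1)Nk+\kappa_1,\qquad s(p(n))=(q-1)N'E+\kappa_2, \]
where $1\leq N'\ll D$, $\kappa_1=O(w)$ and $\kappa_2=O(Dw)=O(b^{4/5})$. None of these quantities depends on $k$ or $E$.

Choose $k$ and $E$ so that the two right-hand sides are $a+O(D)$ and $b+O(D)$. Then $b^{4/5}\ll E\ll b$ and $k\gg a/D\geq b^{13/10}$, so the conditions on $E$ and $k$ hold. By admissibility, both errors are multiples of $q-1$.

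The slope of $f_1$ is $1$ on $n$ and $O(D)$ on $p(n)$. The slope of $f_h$ is $0$ on $n$ and $1$ on $p(n)$. So we can solve~\eqref{system} with $f_1=O(D)$ and $f_h=O(D^2)$, both of modulus less than $w$. Finally,
\[ (q-1)\log_q n\leq(q-1)(D+1)k=\bigl(1+O(b^{-1/10})\bigr)a . \]

\medskip
\emph{Case 2: $a\ll\sqrt{b\log b}$.} Put
\[ g=\lfloor b^{1/h}\rfloor,\qquad D=\left\lfloor\frac b{(q-1)hg}\right\rfloor\asymp g^{h-1},\qquad\rho=\lfloor g^{1/(4h)}\rfloor,\qquad w=\rho^2 . \]
Take $A$ from Lemma~\ref{basis} with $j=h-1$, so that $|A|\ll g$ and $0,1,D\in A$. Let
\[ S=x^{D+1}+\sum_{i\in A}x^i,\qquad t=S-K(1+x^D),\qquad K=S(1)^h+1 . \]
Only the coefficients of $x^0$ and $x^D$ in $t$ are negative, and those of $x$ and $x^{D+1}$ equal $1$. The polynomial $t^h$ differs from $S^h-hK(1+x^D)S^{h-1}$ in $O(g^{h-2})$ coefficients. The latter polynomial has a negative coefficient at every index in $[0,hD]$. So $[x^i]t^h<0$ for all but $O(g^{h-2})$ indices $i\in[0,h(D+1)]$.

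Take $m$ and $U_l$ from Lemma~\ref{ladder}, and $z_1,\dots,z_m$ from Proposition~\ref{tune}, at first with all parameters zero. Put $Y=q^{\Lambda w}$. For $k\geq g/2$ consider
\[ n=Yt(x)+v(x)+\sum_{l=1}^mU_l(x)z_l,\qquad x=q^k, \]
where $v=\sum_{i=2}^Dv_ix^i$ is chosen as follows.

For $v=0$ and $k=g$, subadditivity gives $s(n)\ll g+wD^{1/h}\ll g$. Since $g\leq c^{1/h}a$, we have $s(n)\leq a$ if $c$ is small enough. For $2\leq i\leq D$ the digits of this $n$ in positions $ik,\dots,ik+w-1$ are zero. Indeed, $Y$ and the $z_l$ are multiples of $q^w$, and the terms of degree less than $i$ in $x$ have their sum in $[0,q^{ik})$. Moreover,
\[ a\ll g^{h/2}\sqrt{\log g}\ll D\log g. \]
We can therefore fill these places with integers $0\leq v_i\leq g^{O(1)}$ so that $s(n)=a$ when $k=g$. Fix this $v$. For general $k$, Proposition~\ref{split} gives
\begin{equation}\label{level1}
 s(n)=a+2(q-1)(k-g).
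\end{equation}

Next,
\[ p(n)=\sum_{i=0}^{h(D+1)}q^{ik}\sum_{j=0}^hY^jR_{i,j}(z_1,\dots,z_m),\qquad R_{i,j}=[x^i]\,\frac{t^j}{j!}\,p^{(j)}\Bigl(v+\sum_lU_ly_l\Bigr). \]
The coefficients of $R_{i,j}$ have modulus at most $g^{O(1)}$, and $k\geq(h+1)\Lambda w$. So both $n$ and $p(n)$ have the form~\eqref{form}. The inner sum has modulus less than $Y^{h+1}$, and it is negative whenever $R_{i,h}=\lc(p)[x^i]t^h$ is negative. By Proposition~\ref{split},
\[ s(p(n))=(q-1)Nk+\kappa,\qquad N=hD+O(g^{h-2}),\quad\kappa=O(Dw), \]
with $N$ and $\kappa$ independent of $k$. As $(q-1)Ng=b+O(D)$, some $k=g+O(w)$ gives $s(p(n))=b+O(D)$. By~\eqref{level1} we then have $s(n)=a+O(w)$. Both errors are multiples of $q-1$.

The slopes of $f_1^{(2)}$ and $f_1^{(1)}$ on $n$ are $|A_2|$ and $1$, and their slopes on $p(n)$ are $O(D)$. Choices $f_1^{(2)}=O(w\rho^{-1/h})$ and $f_1^{(1)}=O(\rho)$ restore $s(n)=a$. After this, $|s(p(n))-b|\leq wD$, since $\rho$ is large.

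The slope of $f_h^{(l)}$ is $0$ on $n$. On $p(n)$ it is $\sum_i\sgn\,[x^i]U_l^h=|hA_l|$, whatever the other parameters are. By Lemma~\ref{ladder} we can reach $s(p(n))=b$. Finally,
\[ (q-1)\log_q n\leq(q-1)(D+2)k=\bigl(1+O(w/g)\bigr)\frac bh, \]
and $w/g\leq g^{-3/4}\ll b^{-1/(5h)}$.
\end{proof}

\section{Proof of Theorem~\ref{range}}\label{sec:range}

By Theorem~\ref{least}, solutions remain to be constructed only for $b>ca^h$, with $a$ large.

\begin{proof}[Proof of Theorem~\ref{range}(1)]
Let $w\geq h$ be a large constant. Take $z=z_1$ from Proposition~\ref{tune} with $m=1$ and parameter zero, and put $Y=q^{\Lambda w}$. Let
\[ n=q^kn',\qquad n'=z+\nu+Y(q^E-1). \]
Then $s(n)=s(z+\nu)+(q-1)E$. Choose $\nu\in[0,q-2]$ and $E$ so that this equals $a$. As $a$ is large, $E\geq(h+1)\Lambda w$.

Suppose that $k\geq(h+1)E$. Expanding $p(n)$ in powers of $q^k$, $q^E$ and $Y$ writes it in the form~\eqref{form}, because the polynomials in $z$ that appear have coefficients bounded independently of $w$. The slope of $f_h$ is $1$ on $p(n)$ and $0$ on $n$.

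Now regard $p(n)$ as a polynomial in $q^k$ alone. Its coefficients have the same signs as those of $p$, and one of these is negative. Proposition~\ref{split} gives $s(p(n))=(q-1)Nk+\kappa$, where $1\leq N\leq h$ and $\kappa=O(a)$ are independent of $k$. Since $b>ca^2$, there is $k\geq(h+1)E$ with $|s(p(n))-b|\leq(q-1)h$. The error is a multiple of $q-1$, and a choice of $f_h$ removes it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{range}(2)]
If $s(n)=a$, then $n$ is a sum of $a$ powers of $q$. The multinomial theorem writes $p(n)$ as a sum of $\binom ah$ terms $h!\lc(p)q^e$ and $O(a^{h-1})$ further powers of $q$. By subadditivity, $s(p(n))\leq\gamma a^h+O(a^{h-1})$.

Now let $ca^h<b\leq\gamma a^h-a^{h-1/(3h)}$. Put $\rho=\lfloor a^{1/(4h)}\rfloor$, $w=\rho^2$ and $D=\rho a^{h-1}$. Take $m$ and $U_l$ from Lemma~\ref{ladder}, and $z_1,\dots,z_m$ from Proposition~\ref{tune}, at first with all parameters zero. With $x=q^{\Lambda w}$, let
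\[ n=v(x)+\sum_{l=1}^mU_l(x)z_l, \]
where $v$ is any sum of $a'$ distinct powers of $x$, and
\[ a'=a-s\Bigl(\sum_lU_l(x)z_l\Bigr)=a-O(wD^{1/h})=a-O(a^{1-3/(8h)}). \]
Since $q$ divides every $z_l$, we have $s(n)=a$ for all such $v$. The polynomials $R_i=[x^i]p(v+\sum_lU_ly_l)$ are small and have nonnegative coefficients. Therefore
\[ s(p(n))=\sum_is\bigl(R_i(z_1,\dots,z_m)\bigr), \]
and each summand is $O(w)$.

For $v=1+x+\dots+x^{a'-1}$ there are $O(D)$ summands. Thus $s(p(n))\ll Dw=o(a^h)$, and $s(p(n))<b$.

For the other extreme we use exponents with distinct sums, as Stolarsky~\cite{St} did. Let $v=\sum_{i=1}^{a'}x^{(hD+1)(h+1)^i}$. Whenever $i$ is a sum of $h$ distinct exponents of $v$, we have $R_i=h!\lc(p)$. Hence
\[ s(p(n))\geq\binom{a'}hs(h!\lc(p))=\gamma a^h-O(a^{h-3/(8h)})\geq b . \]

Pass from the first $v$ to the second by replacing one monomial at a time. Since $v+\sum_lU_ly_l$ has $O(a)$ terms, each replacement alters $O(a^{h-1})$ of the $R_i$. It therefore changes $s(p(n))$ by $O(a^{h-1}w)=O(wD/\rho)$. At some stage we have $|s(p(n))-b|\leq wD$, and the error is a multiple of $q-1$. The slope of $f_h^{(l)}$ is $0$ on $n$ and $|hA_l|$ on $p(n)$. Lemma~\ref{ladder} finishes the proof.
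\end{proof}

\section{Proof of Theorem~\ref{two}}\label{sec:two}

Let $h=\deg P\geq1$. After replacing $x$ by $x+x_0$ in both polynomials, with a large integer $x_0$, we may assume that all $h+1$ coefficients of $P$ are positive. We use Pringsheim's theorem~\cite[\S7.21]{Ti}: a power series with nonnegative coefficients and finite radius of convergence $R>0$ is singular at the point $R$.

\begin{proof}[Proof of Theorem~\ref{two}(1)]
Define $\varphi:[0,\infty)\to[0,\infty)$ on the real half-line by $P(\varphi(x))=P(0)+x$. This function is analytic at every $x\geq0$, vanishes at $0$, and has rational Taylor coefficients there. Put $\Psi=Q\circ\varphi$.

Suppose that $[x^m]\Psi\geq0$ for all $m\geq1$. By Pringsheim's theorem, the Taylor series of $\Psi$ converges everywhere. Since $\Psi$ has polynomial growth on the positive axis, it is a polynomial. Then $Q=\Psi(P-P(0))\in\Q[P]$, contrary to the hypothesis. So $[x^m]\Psi<0$ for some $m\geq1$.

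Choose a positive integer $M$ such that the Taylor polynomial $u$ of $\varphi(Mx)$ of order $m$ lies in $\Z[x]$. Put
\[ t=u+Kv,\qquad v=x^{m+1}\sum_{i=0}^m(Hx)^i, \]
with positive integers $H$ and $K$. Modulo $x^{m+1}$ we have $P(t)\equiv P(0)+Mx$ and $Q(t)\equiv\Psi(Mx)$. In particular, $Q(t)$ has a negative coefficient.

We claim that, for suitable $H$ and $K$, the polynomial
\[ P(t)=\sum_{l=0}^hK^lv^lP^{(l)}(u)/l! \]
has no negative coefficient. Let $m<i\leq h(2m+1)$ and $l=\min(h,\lfloor i/(m+1)\rfloor)$. Then $[x^i]P(t)$ is a polynomial in $K$ of degree at most $l$. If $l=h$, the coefficient of $K^l$ is $\lc(P)[x^i]v^h>0$. If $l<h$, write $i=l(m+1)+i'$ with $0\leq i'\leq m$. The coefficient of $K^l$ is then a polynomial in $H$ with leading term
\[ \binom{i'+l-1}{l-1}\frac{P^{(l)}(0)}{l!}H^{i'}. \]
Taking first $H$ and then $K$ large proves the claim.

For $n=t(q^k)$ with $k$ large, Proposition~\ref{split} shows that $s(P(n))$ is constant and that $s(Q(n))\geq(q-1)k-O(1)\gg\log n$.
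\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}(2)]
Suppose that $Q=\alpha P+\beta$ with $\alpha,\beta\in\Z[1/q]$ and $\beta\geq0$. Multiplying by a power of $q$ and using subadditivity and submultiplicativity gives $s(Q(n))\ll s(P(n))$.

We turn to the first assertion. If the degrees differ, it follows from Corollary~\ref{cor}(1), or from~\cite{Mei}. If $Q\notin\Q[P]$, it follows from part (1). There remains the case $Q=\alpha P+\beta$ with $\alpha\in\Q\setminus\Z[1/q]$.

Let $\ell\nmid q$ be a prime that divides the denominator $d$ of $\alpha$. Let $\ell^v$ be the exact power of $\ell$ dividing $h\lc(P)$, and put $e=v+1$. Let $k$ be a large multiple of $\ell^v(\ell-1)$, and define
\[ \xi=\frac{x+\ell^e-1}{\ell^e},\qquad\eta=\ell^{e(h-1)-v}\sum_{i=1}^kx^{(h+1)i},\qquad S=P(\xi+\eta)-P(\xi). \]
Then $S$ is the sum of $h\lc(P)\xi^{h-1}\eta$ and of integer multiples of products $\xi^i\eta^j$ with $i\leq h-2$ and $j\geq1$. These products lie in $\ell\Z[x]$. Hence $S=\sum S_ix^i\in\Z[x]$, and for some $u\not\equiv0\pmod\ell$,
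\begin{equation}\label{modl}
 S\equiv u(x-1)^{h-1}\sum_{i=1}^kx^{(h+1)i}\pmod\ell .
\end{equation}
Moreover $0\leq S_i\leq k^{O(1)}$ and $\deg S=O(k)$.

Put $y=q^k$, so that $y\equiv1\pmod{\ell^e}$. Both $\xi(y)$ and $\eta(y)$ are integers; for $h=1$ this uses $\ell^v\mid k$. Let $n=\xi(y)+\eta(y)$. Since $P(\xi(y))=O(y^h)$, we have $s(P(n))\ll k\log k$.

For $j\geq h+1$ put $N_j=\sum_{i\geq j}S_iy^{i-j}$. Then
\[ Q(n)/y^j=\alpha N_j+O(k^{O(1)}/y). \]
By~\eqref{modl}, $\ell$ does not divide $S_j=N_j-yN_{j+1}$ when $j=(h+1)i$ with $1\leq i\leq k$. So $\ell\nmid N_j$ for at least $k$ indices $j\geq h+1$. For such $j$ and every $m\geq0$, the number $q^m\alpha N_j$ has distance at least $1/d$ from $\Z$. Thus the fractional part of $Q(n)/q^{jk-m}$ is at least $1/(2d)$ for $0\leq m\leq k/2$. This means that one of the $O(1)$ digits of $Q(n)$ just below position $jk-m$ is nonzero. It follows that $s(Q(n))\gg k^2$, and the ratio is $O((\log k)/k)$.
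\end{proof}

\section{Conclusions and further work}\label{sec:conc}

The smallest margin for which Theorem~\ref{box} holds in general lies between the orders $\sqrt L$ and $\sqrt{L\log L}$. We do not know whether the logarithm is needed. In our proof it comes from the $O(\log D)$ digits of each coefficient of $p_j(t)$. There is a similar gap in the number of solutions. If $b_1=\Delta\leq L$, counting the integers with digit sum $b_1$ gives the upper bound $\exp(O(\Delta\log(2L/\Delta)))$, against our lower bound $\exp(c\Delta)$.

Theorem~\ref{range} leaves out the pairs with a small entry and a window of width $O(a^{h-1/(3h)})$ around $b=\gamma a^h$. The first of these cases contains the problem of finding all perfect powers with very few nonzero digits. We have also not determined the size of the least solution for $b>ca^h$.

Theorem~\ref{two} leaves open only the pairs $Q=\alpha P+\beta$ with $\alpha,\beta\in\Z[1/q]$ and $\beta<0$. Both behaviours occur there. Writing $v_2$ for the $2$-adic valuation, we have $s_2(N-1)=s_2(N)-1+v_2(N)$. So in base $2$ the limit infimum is zero for $(P,Q)=(x,x-1)$ and positive for $(x^2+1,x^2)$. For $(x^2+7,x^2+6)$ it is positive exactly when $v_2(n^2+7)\ll s_2(n^2+7)$, which we are unable to decide.

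\end{document}
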